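# The size Ramsey number of an oriented tree

Claude

*Autonomous unpublished manuscript*

**Abstract**

Ben-Eliezer, Krivelevich and Sudakov found the size Ramsey number of the directed path up to a polylogarithmic factor. We do the same for every oriented tree and every fixed number $q\ge 3$ of colors. If $T$ has $n$ vertices and maximum degree $\Delta$, and its longest directed path has length $h\ge 2$, then
$$c_1\, n(h+\Delta)h^{2q-4}\ \le\ r_e(T,q)\ \le\ n(h+\Delta)h^{2q-4}(\log n)^{c_2},$$
where $c_1,c_2>0$ depend only on $q$. This is a directed counterpart of Beck's formula for undirected trees, which continues to govern the remaining case $h=1$.

The upper bound also holds for two colors, where it is tight in the worst case. It is attained by a single oriented graph, which works for all trees with the given parameters at once.

## 1 Introduction

For graphs or digraphs $G$ and $H$, the notation $G\to(H)_q$ means that $H$ appears in one color whenever the edges of $G$ are colored with $q$ colors. The size Ramsey number $r_e(H,q)$, introduced in [8], is the least number of edges in such a $G$. When $H$ is directed we require $G$ to be an *oriented* graph, that is, to have no antiparallel edges.

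For undirected trees this parameter is well understood. It is linear for paths by a theorem of Beck [1], and for trees of bounded degree by a theorem of Friedman and Pippenger [9]. Given a tree $T$ whose two vertex classes have sizes $n_1,n_2$ and maximum degrees $\Delta_1,\Delta_2$, put
$$\beta(T)=n_1\Delta_1+n_2\Delta_2 .$$
Beck [2] showed that $r_e(T,2)\ge\beta(T)/4$ and conjectured that this is the right order for every tree. Haxell and Kohayakawa [11] came within a logarithmic factor of the conjecture, and Dellamonica [7] proved it.

**Oriented trees.** Directions change the picture. Ben-Eliezer, Krivelevich and Sudakov [3] proved that the directed path on $n$ vertices has $q$-color size Ramsey number $n^{2q-2}$, up to a polylogarithmic factor. For two colors the exact order is $n^2\log n$, by results of Bucić, Letzter and Sudakov [6] and of Letzter and Sudakov [12].

The closest results on other trees concern dense hosts. Bucić, Letzter and Sudakov [5] showed that any oriented tree on $n$ vertices appears in one color in every $q$-colored tournament on $O(n^q)$ vertices, and in every $q$-colored complete digraph on $O(n^{q-1})$ vertices. Bucić, Heberle, Letzter and Sudakov [4] proved that for two colors a random tournament on $O(n\sqrt{\log n})$ vertices suffices. These hosts all have at least quadratically many edges, and they leave open what should replace $\beta(T)$ for an individual oriented tree.

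We answer this for three or more colors. The *height* of an acyclic digraph is the number of edges in a longest directed path. Our lower bound is not restricted to trees.

**Theorem 1.** *For every $q\ge3$ there is $c_1=c_1(q)>0$ such that every connected acyclic digraph $H$ with $n$ vertices, maximum degree $\Delta$ and height $h\ge2$ satisfies*
$$r_e(H,q)\ge c_1\,n(h+\Delta)h^{2q-4}.$$
*This remains true if antiparallel edges are allowed in the host.*

Our main result is that every tree meets this bound up to a polylogarithmic factor. Let $\mathcal T(n,h,\Delta)$ be the family of oriented trees with at most $n$ vertices, height at most $h$ and maximum degree at most $\Delta$.

**Theorem 2.** *For every $q\ge2$ there is $c_2=c_2(q)$ such that the following holds for all large $n$ and all positive integers $h,\Delta$ with $h+\Delta\le 2n$. There is an oriented graph with at most*
$$n(h+\Delta)h^{2q-4}(\log n)^{c_2}$$
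*edges, in every $q$-coloring of which some color contains all members of $\mathcal T(n,h,\Delta)$.*

For the directed path this gives the exponent $2q-2$ of [3]. For bounded-degree trees of height $n^{o(1)}$ it gives $n^{1+o(1)}$. The densest case of the construction is a random tournament, and yields the following.

**Theorem 3.** *For every $q\ge 2$ there is $c=c(q)$ such that, for $1\le h<n$, a random tournament $G$ on $nh^{q-2}(\log n)^{c}$ vertices has the following property with high probability: $G\to(T)_q$ for every oriented tree $T$ with $n$ vertices and height $h$. On the other hand, a digraph with this property for even one such tree has $\Omega(nh^{q-2})$ vertices.*

Trees of height one behave like undirected trees. The next statement is essentially the theorem of [11], and we include a short proof for completeness.

**Proposition 4.** *For fixed $q\ge2$, every oriented tree $T$ of height one on $n$ vertices satisfies $\beta(T)/4\le r_e(T,q)=O(\beta(T)\log^{10}n)$.*

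Thus for $q\ge3$ the size Ramsey number of every oriented tree is determined up to a polylogarithmic factor. Once $h\ge2$, nothing about the shape of the tree matters except $n$, $h$ and $\Delta$. The transition is abrupt: an out-star has linear size Ramsey number, while reversing one of its edges makes it quadratic.

For two colors we do not obtain a formula for every tree. We prove the following lower bound, in which $h(v)$ is the length of a longest directed path through $v$.

**Proposition 5.** *Every acyclic digraph $H$ without isolated vertices satisfies $r_e(H,2)\ge\frac18\sum_v h(v)$.*

Together with Beck's bound, this shows that for $q=2$ Theorem 2 is tight, up to the polylogarithmic factor, whenever both vertex classes of $T$ have linear size and a positive proportion of the vertices lie on directed paths of length $\Omega(h)$. It also shows that the complete binary out-tree has size Ramsey number $\Omega(n\log n)$. So the Friedman–Pippenger theorem fails for oriented trees already at logarithmic height.

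The main step in the proof of Theorem 2 is a reduction from trees to paths (Lemma 4.5). It says that a dense color class of a sparse random oriented graph contains all the trees, unless there is a large set on which it is very sparse or has no long directed path. The size of this set is only a polylogarithmic factor below that of the whole graph. We then finish with the results of [3] on paths. The idea of moving back and forth across a dense pair, with out-directed pieces on one side and in-directed pieces on the other, is in the spirit of the dense embeddings in [4, 5].

**Organization of the paper.** Section 2 contains notation and the known results that we use. Theorem 1 and Proposition 5 are proved in Section 3. Theorems 2 and 3 and Proposition 4 are proved in Section 4. Section 5 lists what remains open.

Logarithms are binary. In Section 4 the number $n$ is large in terms of $q$, and we omit rounding where it has no effect.

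## 2 Preliminaries

The degree of a vertex is the total number of edges at it, and a *neighbor* is an in-neighbor or an out-neighbor. We also call out-neighbors *$+$-neighbors* and in-neighbors *$-$-neighbors*. For vertex sets $A$ and $B$, we write $e(A,B)$ for the number of edges with tail in $A$ and head in $B$.

We use the theorem of Gallai [10] and Roy [15].

**Theorem 2.1.** *A digraph with no directed path on $t$ vertices has chromatic number less than $t$.*

The next fact is the depth-first search argument from the proof of [3, Lemma 4.4].

**Lemma 2.2.** *A digraph on $m$ vertices with no directed path on $t$ vertices has disjoint sets $S,S'$ with $|S|=|S'|\ge(m-t)/2$ and $e(S,S')=0$.*

*Proof.* Stop a depth-first search when the set $S$ of finished vertices has the same size as the set $S'$ of unvisited vertices. No edge goes from $S$ to $S'$, and the other vertices form a directed path. □

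Following [3], a digraph is *$k$-pseudorandom* if $e(A,B)>0$ for all disjoint sets $A,B$ of size at least $k$. We need the following consequence of [3, Lemma 4.5].

**Theorem 2.3.** *Every red-blue coloring of a $k$-pseudorandom digraph on $m$ vertices contains a monochromatic directed path of length at least $m/(28k)$.*

## 3 Lower bounds

In both proofs we split the host according to degree, and color so that no color can move freely between the two parts. Antiparallel edges are allowed throughout this section.

### 3.1 Coloring the edges between classes

The following coloring is taken from [3, Lemma 3.4].

**Lemma 3.1.** *Let $r\ge2$, and partition the vertices of a digraph into at most $s^{r-1}$ classes. The edges between distinct classes can be colored with $r$ colors so that every monochromatic directed path formed by them has length at most $(r-1)(s-1)$.*

*Proof.* Label the classes by distinct vectors in $\{1,\dots,s\}^{r-1}$. Give an edge from class $x$ to class $y$ the least color $i$ with $x_i<y_i$, and color $r$ if there is no such $i$. Along a path of color $i<r$ the $i$-th coordinate strictly increases. Along a path of color $r$ the sum of the coordinates strictly decreases. □

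### 3.2 Three or more colors

**Proof of Theorem 1.** Let $G\to(H)_q$.

Suppose first that $h<4q$. It is then enough to show that $e(G)\ge n\Delta/2$. Let $Z$ be the set of vertices of degree at least $\Delta$, and let $Y=V(G)\setminus Z$. Give color 1 to the edges from $Z$ to $Y$, color 2 to the edges from $Y$ to $Z$, and color 3 to all other edges. Colors 1 and 2 contain no directed path of length two. So $H$ appears in color 3, and being connected it lies inside $Y$ or inside $Z$. The degrees in $Y$ are too small. Hence $|Z|\ge n$, as required.

Now let $h\ge 4q$, and put
$$s=\lfloor h/4q\rfloor,\qquad M=s^{q-2},\qquad f=\max\{s,\Delta\}.$$
Let $Z$ be the set of vertices of degree at least $Mf$, and let $Y=V(G)\setminus Z$. We claim that $|Z|>M(n-1)$. This gives $e(G)\ge M^2f(n-1)/2$, which proves the theorem because $s\ge h/8q$ and $f\ge(h+\Delta)/16q$.

Assume that the claim is false, and split $Z$ into $M$ classes of size less than $n$. Color the edges between these classes with the colors $1,\dots,q-1$ by Lemma 3.1, and give color $q$ to the edges inside them. Give color 1 to the edges from $Z$ to $Y$ and color 2 to the edges from $Y$ to $Z$.

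To color $G[Y]$, split $Y$ into $M$ classes so that the number of edges inside classes is as small as possible, as in Lovász [13]. Each vertex has at most a $1/M$ fraction of its edges inside its own class, since otherwise it could be moved. So each class induces a digraph of maximum degree less than $f$. There are two cases.

- If $f=\Delta$, color the edges between classes with the colors $1,\dots,q-1$ by Lemma 3.1, and give color $q$ to the rest. Color $q$ then has maximum degree less than $\Delta$ in $Y$.
- If $f=s>\Delta$, each class splits into $s$ independent sets. So $Y$ is a union of $s^{q-1}$ independent sets, and we color all of $G[Y]$ by Lemma 3.1 with $r=q$. Color $q$ then has no directed path of length $h$ in $Y$.

A directed path of color $i<q$ crosses between $Y$ and $Z$ at most once, so its length is at most $2(q-1)(s-1)+1<h$. Since $q\ge3$, color $q$ has no edge between $Y$ and $Z$. Its components in $Z$ have fewer than $n$ vertices, and it contains no copy of $H$ in $Y$. Thus no color contains $H$, a contradiction. □

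### 3.3 Two colors

**Proof of Proposition 5.** Let $G\to(H)_2$, and let $H$ have $n$ vertices. Write $a(v)$ and $b(v)$ for the lengths of the longest directed paths of $H$ that end and start at $v$, respectively. Then $h(v)=a(v)+b(v)$.

For $d\ge1$, let $Z_d$ be the set of vertices of $G$ of degree at least $d$. We claim that
$$|Z_d|\ge|\{v: a(v)\ge d+1\}|.$$
We may assume that the set on the right is nonempty. The set $Y=V(G)\setminus Z_d$ is a union of $d$ independent sets. By Lemma 3.1 we can color $G[Y]$ red and blue so that monochromatic directed paths have length at most $d-1$. Color the edges from $Z_d$ to $Y$ red, and color all edges with head in $Z_d$ blue.

Red directed paths have length at most $d$, so there is no red copy of $H$, and hence there is a blue one. A blue directed path that ends in $Y$ lies entirely in $Y$. So the blue copy places every $v$ with $a(v)\ge d$ in $Z_d$, and the claim follows.

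Summing over $d$ gives $2e(G)\ge\sum_v a(v)-n$. By symmetry, $2e(G)\ge\sum_v b(v)-n$. Since $n\le 2e(H)\le 2e(G)$, we obtain $8e(G)\ge\sum_v h(v)$. □

## 4 Upper bounds

In Subsection 4.1 we describe the host and an online matching lemma. Subsection 4.2 contains the reduction from trees to paths. We then treat two colors, and finally any number of colors. Throughout the section,
$$\kappa=\lceil 10q\log n\rceil .$$
In particular, $\kappa$ exceeds any constant that depends only on $q$.

### 4.1 Pseudorandom digraphs

**Definition 4.1.** An oriented graph on at most $n^{3q}$ vertices is *$p$-uniform* if
$$e(A,B)\le 2p|A||B|+\kappa(|A|+|B|)\quad\text{for all } A,B,$$
$$e(A,B)\ge \tfrac12p|A||B|-\kappa(|A|+|B|)\quad\text{for all disjoint } A,B.$$

For $p\le1/2$, let $\vec G(N,p)$ be the random oriented graph in which each pair of vertices, independently, receives each of its two possible edges with probability $p$, and no edge otherwise. For $p=1/2$ this is the random tournament.

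**Claim 4.2.** *If $n\le N\le n^{3q}$, then $\vec G(N,p)$ is $p$-uniform with high probability.*

*Proof.* The variable $X=e(A,B)$ is a sum of independent indicators. Its mean is at most $\mu=p|A||B|$, with equality for disjoint sets. Markov's inequality applied to $2^X$ gives
$$\Pr[X\ge2\mu+x]\le e^{\mu}2^{-2\mu-x}\le2^{-x}.$$
For disjoint sets, the same inequality applied to $2^{-X}$ gives
$$\Pr[X\le\mu/2-x]\le e^{-\mu/2}2^{\mu/2-x}\le2^{-x}.$$
Take $x=\kappa(|A|+|B|)$. As $2^\kappa\ge N^3$, a union bound over nonempty $A,B$ completes the proof. □

**Claim 4.3.** *Let $G$ be $p$-uniform.*

1. *If every vertex of $A$ has at least $d$ neighbors in $B$, and $d\ge8p|B|+4\kappa$, then $|A|\le4\kappa|B|/d$.*
2. *Every set $U$ with $p|U|\ge\kappa^2$ spans at least $p|U|^2/5$ edges.*
3. *$G$ is $\lceil5\kappa/p\rceil$-pseudorandom.*

*Proof.* For the first part,
$$d|A|\le e(A,B)+e(B,A)\le 4p|A||B|+2\kappa(|A|+|B|)\le \tfrac12 d|A|+2\kappa|B|.$$
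For the second, split $U$ into two halves and apply the lower bound of Definition 4.1 in both directions. The third part follows directly from that lower bound. □

The next lemma keeps our embedding injective. The device of trying logarithmically many reservoirs in turn appears in the work of Musatov, Romashchenko and Shen [14] on online matchings.

**Lemma 4.4.** *Let $F_0,\dots,F_{\kappa-1}$ be disjoint vertex sets in a $p$-uniform graph, with all vertices initially unblocked. At most $m\le n$ requests arrive one at a time. Each request is made by a vertex $x$, and lists at least $d$ neighbors of $x$ in each $F_i$. No vertex makes more than $a$ requests.*

*A request is served by choosing an unblocked vertex from its list, in a set $F_i$ with $i$ as small as possible. This blocks at most $c$ vertices, all in $F_i$. If $a,c\ge1$ and*
$$d\ge 8pcm+8\kappa ac,$$
*then every request is served.*

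*Proof.* Stop at the first unserved request, if there is one. Let $r_i$ be the number of requests so far that were not served in $F_0\cup\dots\cup F_{i-1}$. The set $B_i$ of blocked vertices of $F_i$ has size at most $cr_i\le cm$.

A request counted by $r_{i+1}$ was made by a vertex with at least $d$ neighbors in $B_i$. By Claim 4.3 there are at most $4\kappa cr_i/d$ such vertices. Hence $r_{i+1}\le4\kappa acr_i/d\le r_i/2$, and so $r_\kappa\le n2^{-\kappa}<1$. □

### 4.2 From trees to paths

In this subsection and the next, $\mathcal T=\mathcal T(n,h,\Delta)$ and $G$ is a $p$-uniform graph, where
$$p=\frac{h+\Delta}{4n}\le\frac12 .$$
Note that $pn\ge1/2$ and $h/p\le4n$.

**Lemma 4.5.** *Let $\eta=\kappa^{-\alpha}$ for an integer $\alpha\ge2$. Let $D$ be a subgraph of $G$ with $u\ge\kappa^9\eta^{-2}n$ vertices and at least $pu^2/\kappa$ edges. Then at least one of the following holds.*

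*(a) $D$ contains every member of $\mathcal T$.*

*(b) There is a set $W$ of at least $u/\kappa^4$ vertices such that $D[W]$ has maximum degree at most $4\eta pu$.*

*(c) There is a set $W$ of at least $\eta u/\kappa^8$ vertices such that $D[W]$ has no directed path on $\kappa^4h/\eta$ vertices.*

*Proof.* We assume that (b) and (c) fail, and prove (a). All neighborhoods are taken in $D$. Put
$$t=\frac{\kappa^4h}{\eta},\qquad b=\frac{\eta u}{\kappa^4},\qquad d=\frac{\eta pu}{2\kappa^3}=\frac{\kappa pb}{2}.$$
The assumption on $u$ gives
$$b\ge\frac{\kappa^5n}{\eta},\qquad d\ge\frac{\kappa^6(h+\Delta)}{8}. \tag{4.1}$$

**A dense pair.** Some bipartition of $V(D)$ has at least a quarter of the edges going from the first part to the second. Keep only these edges, and repeatedly delete vertices that meet fewer than $pu/4\kappa$ of them. Not all the edges are lost. We obtain disjoint nonempty sets $A^-$ and $A^+$ such that, for each sign $\sigma$, every vertex of $A^{-\sigma}$ has at least $pu/4\kappa$ $\sigma$-neighbors in $A^{\sigma}$.

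Let $x\ge y$ be the sizes of these two sets. By uniformity, $xpu/4\kappa\le2pxy+2\kappa x$. Hence both sets have size at least $u/16\kappa$.

**Nested sets.** Put $A^\sigma_{\kappa-1}=A^\sigma$. For $j=\kappa-2,\dots,0$, let $A^\sigma_j$ consist of the vertices of $A^\sigma_{j+1}$ that have at least $\eta pu$ $\sigma$-neighbors in $A^\sigma_{j+1}$.

The set $A^\sigma_{j+1}\setminus A^\sigma_j$ induces a digraph of average degree at most $2\eta pu$. At least half of its vertices therefore have degree at most $4\eta pu$ in it. As (b) fails, this set has fewer than $2u/\kappa^4$ vertices. Consequently
$$B=(A^+\setminus A^+_0)\cup(A^-\setminus A_0^-)$$
has size at most $4u/\kappa^3$. In particular, $|A_0^+|\ge u/32\kappa$.

Call a vertex of $A^{-\sigma}$ *exceptional* if it has fewer than $\eta pu$ $\sigma$-neighbors in $A_0^{\sigma}$. Such a vertex has at least $pu/8\kappa$ neighbors in $B$. By Claim 4.3, the number of exceptional vertices is at most
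$$4\kappa\cdot\frac{4u}{\kappa^3}\cdot\frac{8\kappa}{pu}\le\frac1p .$$

**Disjoint classes.** Give each vertex of $A^+\cup A^-$ an independent uniformly random label from $\{0,\dots,\kappa-1\}^3$. Let the *class* $Z(\sigma,j,\ell,i)$ be the set of vertices of $A_j^\sigma$ with label $(j,\ell,i)$, and call $\sigma$ its sign. The classes are pairwise disjoint. We say that $Z(\sigma,j,\ell,i)$ *feeds* $Z(\sigma',j',\ell',i')$ if
$$(\sigma',j')=(\sigma,j+1)\quad\text{or}\quad(\sigma',j')=(-\sigma,0).$$

By Chernoff's inequality, a fixed set of at least $\eta pu$ vertices contains at least $d$ vertices with a given label, except with probability at most $e^{-d/4}$. By (4.1) and a union bound, we can fix the labels so that the following two statements hold.

- If $Z$ feeds a class $Z'$ of sign $\sigma'$, then every non-exceptional vertex of $Z$ has at least $d$ $\sigma'$-neighbors in $Z'$.
- The class $Z^*=Z(+,0,\kappa-1,0)$ has at least $u/64\kappa^4$ vertices, which is more than $3b$.

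**Covering by paths.** In each class, choose a maximal family of vertex-disjoint directed paths of $D$ on $t$ vertices. As (c) fails, fewer than $b/\kappa^4$ vertices of each class are uncovered. There are $2\kappa^3$ classes, so at most $b$ vertices of the classes are uncovered in total.

List the vertices of each path forwards if its class has sign $+$, and backwards if it has sign $-$. In a class of sign $\sigma$, each vertex of a path is then followed by one of its $\sigma$-neighbors. The first $t-h$ vertices of a path are its *entries*. At most $uh/t=b$ vertices of the paths are not entries.

We now discard some of the paths. A vertex on a surviving path in a class $Z$ is *poor* if $Z$ feeds a class $Z'$, of sign $\sigma'$ say, in which fewer than $d/2$ of its $\sigma'$-neighbors are entries of surviving paths. As long as there is a poor vertex, choose one and discard its path.

We claim that fewer than $m=\lfloor50/p\rfloor+1$ paths are discarded. By (4.1),
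$$mt\le\frac{51\kappa^4h}{\eta p}\le\frac{204\kappa^4n}{\eta}\le b .$$
Suppose that an $m$-th path is discarded. At that moment, let $B'$ be the set of vertices of the classes that are not entries of surviving paths. Then $|B'|\le3b$. The $m$ chosen poor vertices are distinct, and each is either exceptional or has at least $d/2$ neighbors in $B'$. Since $d/2=\kappa pb/4\ge24pb+4\kappa$, Claim 4.3 gives
$$m\le\frac1p+\frac{4\kappa\cdot3b}{d/2}=\frac{49}{p},$$
a contradiction.

The process therefore ends with no poor vertices, and with at most $3b$ vertices of the classes that are not entries of surviving paths. In particular, $Z^*$ contains an entry of a surviving path. From now on we use only the surviving paths.

**Cutting the tree into segments.** Let $T\in\mathcal T$, and choose a root. Give the root the sign $+$. Give any other vertex the sign $\sigma$ if it is a $\sigma$-neighbor of its parent.

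We use a signed version of the heavy path decomposition [16]. Among the children of $v$ that have the same sign as $v$, if there are any, choose one with the largest subtree and call it *heavy*. The edges from vertices to their heavy children partition $V(T)$ into *chains*. Each chain is a directed path, and all its vertices have the same sign. Split each chain into its first vertex and the rest, and call the nonempty parts *segments*. Every segment has at most $h$ vertices.

The segment of the root has *level* $0$. For any other segment $S$, let $S'$ be the segment containing the parent of the first vertex of $S$. The level of $S$ is $0$ if $S$ and $S'$ have opposite signs, and is one more than the level of $S'$ otherwise.

If a child has the same sign as its parent but is not heavy, then its subtree is at most half as large as that of the parent. So a descending path of $T$ whose vertices all have the same sign meets at most $\log n+1$ chains. All levels are therefore at most $2\log n+1<\kappa$.

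The *kind* of a segment $S$ is $(\sigma,j,\ell)$, where $\sigma$ is its sign, $j$ is its level, and $2^{\ell-1}<|S|\le2^\ell$. Note that $\ell<\kappa-1$. There are at most $2^{1-\ell}n$ segments of this kind, and
$$\text{at most } 2^{1-\ell}(h+\Delta)\text{ of them are attached to any one parent vertex.} \tag{4.2}$$
For $\ell=0$, this holds because degrees are at most $\Delta$. For $\ell\ge1$, such a segment starts at the heavy child of the parent, so there is at most one, and its existence implies $2^\ell<2h$.

**The embedding.** Map the root to an entry in $Z^*$. No other segment will use this class. We embed the remaining segments one at a time, each after the segment containing its parent. A segment of kind $(\sigma,j,\ell)$ will occupy consecutive vertices of a path in one of the classes $Z(\sigma,j,\ell,i)$, where $0\le i<\kappa$, starting at an entry. It fits on the path because it has at most $h$ vertices.

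For each kind $(\sigma,j,\ell)$ that occurs we run a separate instance of Lemma 4.4, with $F_i$ the set of entries in $Z(\sigma,j,\ell,i)$. An entry is blocked if it, or one of the $2^\ell-1$ vertices following it on its path, is occupied. Placing a segment blocks at most $c=2^{\ell+1}$ entries.

When a segment of this kind is to be embedded, the image $x$ of its parent makes a request, listing its $\sigma$-neighbors in the sets $F_i$. By the definition of levels, the class of $x$ feeds each $Z(\sigma,j,\ell,i)$. Since $x$ is not poor, the list contains at least $d/2$ vertices of each $F_i$.

The number $m'\le n$ of requests satisfies $cm'\le4n$. By (4.2), no vertex makes more than $a=2^{1-\ell}(h+\Delta)$ requests. By (4.1),
$$8pcm'+8\kappa ac\le(8+32\kappa)(h+\Delta)\le d/2 .$$
Hence every request is served, and we place the segment starting at the chosen entry. The resulting map is injective and preserves all edges with their directions. This proves (a). □

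### 4.3 The case of two colors

Put $L=\kappa^{8q+13}$, and fix a coloring of $E(G)$ with at most $q$ colors. We call the coloring *bad* if no color contains every member of $\mathcal T$. We first remove outcome (b) of Lemma 4.5, using the fact that the colors cannot all be sparse on the same set.

**Lemma 4.6.** *If the coloring is bad, then every set $U$ of at least $L^2n$ vertices has a subset $W$ with $|W|\ge|U|/L$ such that some color appearing in $G[U]$ has no directed path on $Lh$ vertices in $W$.*

*Proof.* Let $\eta=\kappa^{-4q-2}$, so that $\kappa^9\eta^{-2}=L$, and let $U_0=U$. Suppose that $i\le q$ and that we have a set $U_i$ of size at least $\kappa^{-4i}|U|\ge Ln$. By Claim 4.3, the most frequent color $\gamma_i$ in $G[U_i]$ has at least $p|U_i|^2/5q\ge p|U_i|^2/\kappa$ edges. Apply Lemma 4.5 to this color class. Outcome (a) is excluded. If (b) holds, call the resulting set $U_{i+1}$ and continue.

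In that case $\gamma_i$ has maximum degree at most $4\eta p|U|$ on $U_{i+1}$. For $i<i'\le q$, its number of edges in $U_{i'}$ is thus at most
$$2\eta p|U||U_{i'}|\le2\kappa^{-2}p|U_{i'}|^2 .$$
So $\gamma_{i'}\ne\gamma_i$. There are only $q$ colors, and hence (c) must hold for some $i\le q-1$. It gives a set of size at least $\kappa^{-8q-6}|U|$ in which $\gamma_i$ has no directed path on $\kappa^{4q+6}h$ vertices. □

**Lemma 4.7.** *If at most two colors appear on some set of at least $L^4n$ vertices, then the coloring is not bad.*

*Proof.* Suppose that it is bad, and call the two colors red and blue. By Lemma 4.6, we may assume that the given set has a subset $W$ of at least $L^3n$ vertices with no red directed path on $Lh$ vertices.

Let $W'\subseteq W$ have size at least $L^2n$. Lemma 2.2 gives disjoint sets $S,S'\subseteq W'$, each of size at least $|W'|/3$, such that all edges from $S$ to $S'$ are blue. By uniformity,
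$$W'\text{ spans at least } p|W'|^2/20\text{ blue edges.} \tag{4.3}$$
In particular, we may apply Lemma 4.5 to the blue subgraph of $G[W]$, with $\eta=\kappa^{-6}$. Outcome (a) is excluded.

Outcome (b) gives a set $W'$ of size at least $|W|/\kappa^4\ge L^2n$ that spans at most $2\eta p|W||W'|\le2\kappa^{-2}p|W'|^2$ blue edges. This contradicts (4.3).

Outcome (c) gives a set $W'$ of size at least $|W|/\kappa^{14}\ge L^2n$ with no directed path on $Lh$ vertices in either color. But $G[W']$ is $k$-pseudorandom for $k=\lceil5\kappa/p\rceil\le24\kappa n/h$. By Theorem 2.3 it has a monochromatic directed path of length at least $L^2h/672\kappa\ge Lh$. This is again a contradiction. □

### 4.4 The general case

As in [3], each additional color is removed by means of the Gallai–Roy theorem.

**Proof of Theorem 2.** Let $p=(h+\Delta)/4n$ and $N=L^{2q}nh^{q-2}$. By Claim 4.2 there is a $p$-uniform graph $G$ on $N$ vertices. Its number of edges is at most
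$$2pN^2+2\kappa N\le 3pN^2\le L^{4q}\,n(h+\Delta)h^{2q-4},$$
and $L^{4q}\le(\log n)^{c_2}$ for some $c_2=O(q^2)$.

Suppose that $G$ has a bad $q$-coloring. Let $U$ be a set of at least $L^2n$ vertices. By Lemma 4.6 and Theorem 2.1, $U$ has a subset of size at least $|U|/(L^2h)$ that spans no edge of some color appearing in $G[U]$. Starting from $V(G)$ and applying this $q-2$ times, we reach a set of at least $L^4n$ vertices on which at most two colors appear. This contradicts Lemma 4.7. □

**Proof of Theorem 3.** Take $\Delta=2n-h$ in the preceding proof. Then $p=1/2$, and $\mathcal T(n,h,\Delta)$ contains every oriented tree with $n$ vertices and height $h$. A random tournament on at least $N$ vertices contains a copy of $\vec G(N,1/2)$, which is $p$-uniform with high probability. This proves the first assertion.

The second is trivial if $q=2$ or $h<4q$. Otherwise let $s=\lfloor h/4q\rfloor$, and consider a digraph on at most $(n-1)s^{q-2}$ vertices. Split it into $s^{q-2}$ classes of size less than $n$. Color the edges between the classes by Lemma 3.1 with $q-1$ colors, and use the last color inside the classes. The first $q-1$ colors have no directed path of length $h$, and the last has no component on $n$ vertices. □

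**Proof of Proposition 4.** The lower bound is Beck's [2], applied to the underlying graphs.

For the upper bound, let $T$ have $n_1$ sources, of maximum degree $\Delta_1$, and $n_2$ sinks, of maximum degree $\Delta_2$. Write $\beta=\beta(T)$ and put $p=\Delta_1\Delta_2/2\beta$. Since $\Delta_2\le n_1$, we have $p\le1/2$. Take a $p$-uniform graph on $V_1\cup V_2$, where $|V_i|=\kappa^5\beta/\Delta_i$, and keep only the edges from $V_1$ to $V_2$. Their number lies between $\kappa^{10}\beta/8$ and $2\kappa^{10}\beta$.

Given a $q$-coloring, consider the most frequent color. Repeatedly delete vertices of $V_i$ whose degree in this color is less than $\kappa^5\Delta_i/16q$, for $i=1,2$. Fewer than $\kappa^{10}\beta/8q$ edges are lost, so some vertices remain. Split what remains of each side at random into $\kappa+1$ parts. By Chernoff's inequality, we may assume that each remaining vertex of $V_i$ has at least $\kappa^3\Delta_i$ neighbors of this color in every part of the other side.

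Root $T$ at a source, and place the root in the last part of $V_1$. Embed the other vertices one at a time, each after its parent, using one instance of Lemma 4.4 on the first $\kappa$ parts of each side. For the requests made from $V_i$ we have $c=1$, $a=\Delta_i$ and $m\le n_{3-i}$. Hence
$$8pcm+8\kappa ac\le(4+8\kappa)\Delta_i\le\kappa^3\Delta_i,$$
and all requests are served. □

## 5 Concluding remarks and open problems

Our bounds leave a polylogarithmic gap, and we have made no attempt to minimize its exponent. For the directed path the earlier results [3, 6, 12] are more precise. They also show that some logarithmic factor is needed when the host is oriented. It would be interesting to decide whether Theorem 1 is tight up to a constant factor for all trees when antiparallel edges are allowed. This would be a full directed analogue of Dellamonica's theorem.

The loss in Theorem 2 is a power of $\log n$, so the theorem does not identify the exponent of $h$ when $h$ is itself polylogarithmic in $n$. For trees of bounded degree, can the loss be reduced to a power of $\log h$? The main obstacle in our proof is the number of levels in the heavy path decomposition.

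Finally, we have not determined the two-color size Ramsey number of an individual oriented tree. The proof of Theorem 1 uses a third color to disconnect the vertices of high degree from the rest, and with two colors this is not available. For a tree of bounded degree, Theorem 2 and Proposition 5 give
$$\frac18\sum_v h(v)\ \le\ r_e(T,2)\ \le\ nh(\log n)^{O(1)} .$$
Is the lower bound always correct up to a polylogarithmic factor?
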